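# Recurring topology change and infinitely many monopoles in Berry's phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a spin in a uniformly rotating magnetic field, the Berry connection of the exact cyclic states contains one monopole, and its topology changes once, at the adiabaticity $\eta=1$. We extend the analysis to every periodic motion with an absolutely continuous angular velocity and prove a dichotomy. Either the rotation is uniform, or the number of monopoles with adiabaticity below $\eta$ grows at least linearly in $\eta$. The monopoles lie on resonance shells, and each large shell that contains any has the net charge $\pm2e_M$, with $e_M=2\pi\hbar$. The linear order is optimal. For an explicit and arbitrarily small deformation of the uniform rotation, the change between a monopole and a dipole recurs without end as the period grows. For generic motions the extreme nonadiabatic domain contains a monopole and not a dipole. The dichotomy also holds for a level crossing in momentum space with an arbitrary periodic drive.

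## 1 Introduction

In the adiabatic approximation a level crossing acts as a Dirac monopole for Berry's connection [1, 2]. At a finite period $T$, the instantaneous eigenstates are replaced by the exact cyclic states [3]. For a uniformly rotating field $B$, the bundle of these states changes its topology at a critical frequency [4]. Deguchi and Fujikawa [5] described this as a smooth change from a monopole to a dipole at $\eta=\mu BT/\pi=1$. From the limits $\eta\to0$ and $\eta\to\infty$ of a general model, they argued that the picture is generic. Fujikawa and Umetsu [6] then showed that the flux in the solvable model is exactly that of one displaced Dirac monopole.

Other drives have been treated case by case. Circularly polarized light creates additional Weyl nodes in a Dirac cone [7, 8]. Bucciantini et al. [8] found an infinite series of them and computed their charges perturbatively, and the charge two at the one-photon resonance is discussed in [9]. The $\mathbb Z_2$ charges for a sinusoidal drive are studied in [10].

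We here treat all drives at once, without assuming a small amplitude. The difficulty is that a degeneracy of the evolution operator need not be a monopole. In the solvable model there are infinitely many degenerate spheres, and the cyclic states pass smoothly through all of them. We prove that for every other drive a positive fraction of these spheres break up into monopoles. This may be compared with Borg's theorem that a real periodic potential with no open gap is constant [11]. There, a nonconstant potential can have just one open gap [12]. With a three-dimensional parameter space, no such exception exists. To our knowledge, neither the lower bound nor the infinitude of the monopoles has been established for a general drive.

Section 2 classifies the shells and analyzes an explicit deformation of the solvable model. The general theorem is proved in section 3.

## 2 Topology change for a nonuniformly rotating field

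We consider
$$
\hat H=-\mu\hbar\,\big(R(s)\vec B\big)\cdot\vec\sigma ,\qquad s=t/T ,\tag{1}
$$
where $R(s)$ is a loop of rotations with period 1 and $R(0)=1$. The parameter space is that of $\vec B$. Define $a(s)$ by $R^{-1}R'x=2a\times x$, so that $2a$ is the angular velocity in the co-rotating frame. In that frame the Schrödinger equation reads
$$
\psi'=i\,h\cdot\sigma\,\psi,\qquad h=b+a(s),\qquad b=\mu T\vec B,\qquad |b|=\pi\eta .\tag{2}
$$
We assume throughout that $a$ is periodic and absolutely continuous. The model of [5] is $a=\pi e_3$.

Let $U(s,s')$ be the propagator of (2), and write
$$
M(b)=U(1,0)=u_0(b)+i\,u(b)\cdot\sigma .\tag{3}
$$
The functions $u_0$ and $u$ are entire in $b$. Where $u\ne0$, the cyclic states $\psi_\pm$ have their spin along $\pm\hat u$. Consider the connection $\mathcal A=\psi_+^\dagger(-i\hbar\,\partial/\partial\vec B)\psi_+$, with the Dirac strings discarded. Its flux through a closed surface is $e_M$ times the degree of $\hat u$ on that surface.

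We call a point *regular* if a cyclic state can be chosen continuously near it, and *singular* otherwise. A *monopole* is a connected component of the set $u=0$ that contains a singular point and is surrounded by a nonzero flux. A change of the initial time conjugates $M$ by a propagator and affects none of these notions.

If $a$ is constant, then $u=\hat h\sin|h|$. The spheres $|h|=k\pi$ are regular, since $\hat h$ is continuous there. The only monopole is the point $b=-a$, as found in [6].

### 2.1 Classification of resonance shells

Let $\bar a$ be the mean of $a$, put $\tilde a=a-\bar a$, and introduce polar coordinates by $b+\bar a=\rho\,n$. Write $U(s,0)=e^{i\vartheta n\cdot\sigma}V$ with $\vartheta=\rho s+\int_0^s n\cdot\tilde a$. Then
$$
V'=i\,e^{-2i\vartheta n\cdot\sigma}\,(\tilde a_\perp\cdot\sigma)\,V ,
$$
where $\perp$ denotes the part orthogonal to $n$. One integration by parts gives $V=1+O(1/\rho)$. This estimate is uniform for bounded $\operatorname{Im}\rho$ and for $n$ in a fixed complex neighborhood of $S^2$ in the quadric $n\cdot n=1$. Since $\vartheta(1)=\rho$, we obtain
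$$
M=e^{i\rho\,n\cdot\sigma}+O(1/\rho),\qquad u=n\sin\rho+O(1/\rho),\qquad \partial_\rho u=n\cos\rho+O(1/\rho),\tag{4}
$$
the last relation by Cauchy's estimate.

For each large integer $k$, the function $u\cdot n$ thus has one simple zero $\rho_k(n)=k\pi+O(1/k)$, which is analytic in $n$. It has no other large real zeros. We call the surface $\rho=\rho_k(n)$ the $k$-th *shell*. On it, $u$ is an analytic tangent vector field $v_k(n)$ on $S^2$. There are two cases.

*Closed shell:* $v_k\equiv0$. Then $u=(\rho-\rho_k)\,g$, with $g$ analytic and $g=(-1)^kn+O(1/k)$ on the shell. The direction $\hat g$ is a continuous choice of cyclic state, so the whole shell is regular.

*Open shell:* $v_k\not\equiv0$. The zeros of $v_k$ form a proper analytic subset of $S^2$ with finitely many components. Every zero $n_0$ is singular. Indeed, along the radial line the axis of $u$ tends to a direction close to $\pm n_0$. Along points of the shell with $v_k\neq0$, it becomes orthogonal to $n_0$.

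By (4), the degree of $\hat u$ on the sphere $\rho=(k+\frac12)\pi$ is $(-1)^k$. Taking the difference of two consecutive spheres, we have
$$
\text{net charge of an open shell}=2(-1)^k e_M .\tag{5}
$$
In particular, every open shell contains a monopole.

### 2.2 Recurring topology change

Suppose that $a$ is $C^3$ on $[0,1]$ and has a corner,
$$
\Delta=a'(0+)-a'(1-)\neq0 .
$$
The spin vector obeys $S'=-2h\times S$. We use the first terms of the superadiabatic expansion [13],
$$
S_*=\hat h+S_1+S_2,\qquad S_1=\frac{\hat h\times\hat h'}{2|h|},\qquad S_2=\frac{\hat h\times S_1'}{2|h|}.
$$
Since $\hat h\cdot S_1'=0$, one finds $S_*'+2h\times S_*=S_2'=O(\rho^{-3})$. Hence $M$ maps $S_*(0)$ to $S_*(1)+O(\rho^{-3})$. From $\hat h'=a'_\perp/\rho+O(\rho^{-2})$ we have
$$
S_*(1)-S_*(0)=-\frac{n\times\Delta}{2\rho^2}+O(\rho^{-3}).
$$
On the other hand, $M$ acts on vectors by $S\mapsto S-2u_0\,u\times S+O(|u|^2)$. On the shell, $u=v_k=O(1/k)$ and $u_0=(-1)^k+O(1/k)$. The change of $S_*(0)=n+O(1/k)$ is therefore $2(-1)^kn\times v_k+O(|v_k|/k)$. Comparison gives
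$$
v_k(n)=-\frac{(-1)^k}{4\pi^2k^2}\,\big(\Delta-(\Delta\cdot n)\,n\big)+O(k^{-3}).\tag{6}
$$
These estimates also hold for complex $n$ near $S^2$, with $|h|=\sqrt{h\cdot h}$. Thus (6) may be differentiated in $n$.

The leading term of (6) has two nondegenerate zeros, each of index $+1$, and $\partial_\rho(u\cdot n)$ has the sign $(-1)^k$. Every large shell is therefore open and carries exactly two point monopoles. Each has the charge $(-1)^ke_M$, and they lie at
$$
n=\pm\hat\Delta+O(1/k),\qquad |b|=k\pi\mp\bar a\cdot\hat\Delta+O(1/k).\tag{7}
$$
Their number up to the adiabaticity $\eta$ is $2\eta+O(1)$.

As an example, let $R_m(\varphi)$ be the rotation by $\varphi$ about a unit vector $m$, and take
$$
R(s)=R_{e_3}(2\pi s)\,R_m\big(\epsilon\gamma(s)\big),\qquad \gamma(s)=s(1-s)(1-2s),\qquad 0\le s\le1 .\tag{8}
$$
This is the model of [5] for $\epsilon=0$. We have $a=\pi R_m(-\epsilon\gamma)e_3+\frac12\epsilon\gamma'm$, so that $\Delta=-6\epsilon m$ and $\bar a\cdot m=\pi m_3$. For any $\epsilon\ne0$, the two monopoles of the $k$-th shell lie at $\eta=k\pm m_3+O(1/k)$.

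Let $C(\eta)$ be the degree of $\hat u$ on the sphere $|b|=\pi\eta$, and choose $0<m_3<\frac12$. The sphere $\eta=k$ encloses all earlier shell monopoles, exactly one monopole of the $k$-th shell, and no later one. The sphere $\eta=k+\frac12$ encloses the second one as well. Hence
$$
C(k)=0,\qquad C(k+\tfrac12)=(-1)^k\qquad\text{for all large }k .\tag{9}
$$
The sign $(-1)^k$ only records an exchange of the two cyclic states. A vanishing net flux is the dipole configuration in the sense of [5]. Thus, for an arbitrarily small $\epsilon\neq0$, the monopole and the dipole alternate forever as $T\to\infty$ at fixed $B$.

There is no conflict with the adiabatic theorem. By (4), $\hat u$ is close to $\pm n$ except in thin layers around the shells.

### 2.3 The nonadiabatic domain

Let $\bar R=\int_0^1R(s)\,ds$. In the laboratory frame the evolution over one period is $1+i(\bar Rb)\cdot\sigma+O(|b|^2)$, and it equals $\pm M$. Therefore
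$$
u=\pm\bar R\,b+O(|b|^2).\tag{10}
$$
If $\det\bar R\neq0$, a monopole of charge $\pm e_M$ sits at $\vec B=0$, and $|C(\eta)|=1$ for all small $\eta$. The dipole of [5] is possible because the uniform rotation has $\bar R=\mathrm{diag}(0,0,1)$. Already for $R=R_{e_3}(2\pi s+\epsilon\sin2\pi s)$ one has $\det\bar R=J_1(\epsilon)^2$, where $J_1$ is the Bessel function.

The condition $\det\bar R\ne0$ is open, and it is also dense among smooth loops. Any loop is homotopic either to the last example or to $R\equiv1$. The homotopy can be made analytic in its parameter, by polynomial approximation followed by the polar projection onto $SO(3)$. Along it, $\det\bar R$ is analytic and not identically zero.

## 3 Generic model

We now allow any periodic, absolutely continuous $a(s)$ in (2). This covers (1). It also covers the band-crossing model $H=-\mu\,\vec\sigma\cdot\vec p(t)$ with $\vec p(t)=\vec p_0+\vec p_1(t)$, for which $b=\mu T\vec p_0/\hbar$ and $a=\mu T\vec p_1/\hbar$.

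**Theorem.** *If $a$ is constant, there is exactly one monopole. Otherwise there is $c>0$ such that, for every large $K$, at least $cK$ of the shells with $k\le K$ are open. Each of them carries monopoles of net charge $2(-1)^ke_M$. In particular, the number of monopoles in $|b|\le\pi\eta$ is at least $c\eta/2$ for all large $\eta$.*

For (1), a constant $a$ means a uniform rotation about a fixed axis. Section 2.2 shows that the linear order cannot be improved.

The constant $c$ must depend on the drive. If $a$ has the period $1/N$, then $M=M_1^N$ with $M_1=e^{i\rho n\cdot\sigma/N}+O(1/\rho)$. For large $k$ not divisible by $N$, the function $\frac12\operatorname{tr}M_1$ takes the value $\cos(k\pi/N)$ near $\rho=k\pi$ on every ray. At that point $M=(-1)^k$, so the shell is closed.

Only the density of the open shells remains to be proved. Closed shells give a common factor of the components of $u$. Dividing it out produces a solution of the spin equation whose growth in complex $b$ is controlled by the open shells. We follow this solution along a complex null direction, a familiar device in inverse problems [14]. There a nonconstant drive has a turning point, which forbids slow growth.

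### 3.1 Growth forced by a turning point

**Lemma.** *Let $d(s)$ be real and $q(s)$ complex, both continuous on a compact interval $I$ with interior point $s_0$. Assume $q(s)=\kappa(s-s_0)+o(s-s_0)$ with $\kappa>0$. Let $W(s;\lambda)$ be a traceless matrix, entire in $\lambda$, with $W(s_0;0)\ne0$ and*
$$
\partial_sW=i[A,W],\qquad A=\begin{pmatrix}d&\lambda+\bar q\\ q&-d\end{pmatrix}.\tag{11}
$$
*Put $\Phi(\lambda)=\log\max_{s\in I}\|W(s;\lambda)\|$. Then there is $c_0>0$ such that the mean of $\Phi$ over $|\lambda|=r$ is at least $c_0\sqrt r$ for all large $r$.*

*Normalization.* Write $r=2\nu^2$. The function $\Phi$ is subharmonic, so it is bounded in $|\lambda|<r$ by its Poisson integral. Choose a holomorphic function $G$ in this disc such that $-\log|G|$ is that Poisson integral. Then $\hat W=GW$ solves (11) and satisfies $\|\hat W\|\le1$ for all $s\in I$. Moreover, $\log\|\hat W(s_0;0)\|$ is a constant minus the mean of $\Phi$.

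Fix $\tau=1/400$. It suffices to find $c'>0$ such that, for large $\nu$,
$$
\|\hat W(s_0;\nu^2e^{i\theta})\|\le e^{-c'\nu}\qquad\text{for }|\theta|\le\tau .\tag{12}
$$
The sub-mean value inequality on $|\lambda|=\nu^2$ then gives $\log\|\hat W(s_0;0)\|\le-c'\tau\nu/\pi$, which is the assertion.

*Scaling.* Put $\lambda=\nu^2\Lambda$, with $\Lambda$ in the disc $D=\{|\Lambda-1|\le\frac12\}$. Then $\theta=\arg\Lambda$ satisfies $|\theta|\le\pi/6$. Define
$$
\ell=(\kappa\nu^2)^{1/3},\qquad x=\ell(s-s_0),\qquad \chi=\int_{s_0}^sd,\qquad \mathcal D=\mathrm{diag}\big(e^{-i\chi},\,i\lambda e^{i\chi}/\ell\big).
$$
The substitution $y=\mathcal D\psi$ turns $\psi'=iA\psi$ into
$$
\partial_xy_1=P\,y_2,\qquad \partial_xy_2=-\Lambda x\,Q\,y_1,\tag{13}
$$
where $P=e^{-2i\chi}(1+\bar q/\lambda)$ and $Q=e^{2i\chi}q/\kappa(s-s_0)$.

Given $0<\varepsilon\le\tau/5$, choose $\delta$ so that $|P-1|\le\varepsilon$ and $|Q-1|\le\varepsilon$ for $|s-s_0|\le\delta$ and $\nu\ge1$. We work on $|x|\le X=\ell\delta$ and set $Y=X/4$. Note that $Y^{3/2}$ is a positive constant times $\nu$. All estimates below are uniform in $\Lambda\in D$, and they use the identity
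$$
\partial_x(\bar y_1y_2)=\bar P|y_2|^2-\Lambda xQ|y_1|^2 .\tag{14}
$$

*The side $x<0$.* Here (14) gives
$$
\partial_x\operatorname{Re}(\bar y_1y_2)\ge\tfrac14\big(|y_2|^2+|x||y_1|^2\big)\ge\tfrac12\sqrt{|x|}\,\operatorname{Re}(\bar y_1y_2).
$$
The solution with $y(-X)=(1,1)^T$ therefore has $\operatorname{Re}(\bar y_1y_2)\ge e^{X^{3/2}/3}$ at $x=0$. Divide it by $y_1(0)+y_2(0)$, which is nonzero because $|y_1+y_2|^2\ge4\operatorname{Re}(\bar y_1y_2)$. From now on $y$ denotes this normalized solution. It is holomorphic in $\Lambda$ and satisfies
$$
\tfrac12\le\|y(0)\|^2\le1,\qquad \|y(-X)\|^2\le e^{-X^{3/2}/3},\qquad \int_{-X}^0\big(|y_2|^2+|x||y_1|^2\big)dx\le1 .\tag{15}
$$

Let $\varepsilon\to0$ and $X\to\infty$. Every sequence of such solutions has a subsequence converging locally uniformly to a solution of $y_1''=-\Lambda xy_1$, $y_2=y_1'$. The integral bound in (15) forces the limit to be a multiple of $\mathrm{Ai}(-\Lambda^{1/3}x)$. With $c_A=-\mathrm{Ai}'(0)/\mathrm{Ai}(0)>0$, it follows that
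$$
\bar y_1y_2\big|_{x=0}=\frac{c_A\Lambda^{1/3}}{|1+c_A\Lambda^{1/3}|^2}+o(1).\tag{16}
$$

*The side $x>0$.* Suppose first that $|\theta|\ge\tau$. Put
$$
F=\operatorname{Re}(e^{i\alpha}\bar y_1y_2),\qquad \alpha=\tfrac12(\pi-|\theta|)\operatorname{sgn}\theta .
$$
We have $\cos(\alpha+\theta/3)=\sin(|\theta|/6)$. By (16) we can now fix $\varepsilon$, and with it $\delta$, so that $F(0)$ exceeds a positive constant for all large $\nu$. Equation (14) gives
$$
\partial_xF\ge\Big(\sin\frac{|\theta|}2-\varepsilon\Big)\big(|y_2|^2+|\Lambda|x|y_1|^2\big)\ge\sin\frac{|\theta|}{2}\,\sqrt{x/2}\;F .
$$
Since $\|y\|^2\ge2F$, we obtain $\log\|y(Y)\|\ge\frac1{10}|\theta|\,Y^{3/2}-O(1)$.

Next let $\xi$ be any nonzero solution of (13), with no restriction on $\theta$. Differentiating $E=|\xi_2|^2+(1+|\Lambda|x)|\xi_1|^2$ gives
$$
|\partial_x\log E|\le(|\theta|+2\varepsilon)\sqrt{|\Lambda|x}+O\big((1+x)^{-1/2}\big).
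$$
Hence
$$
\Big|\log\frac{\|\xi(Y)\|}{\|\xi(0)\|}\Big|\le\Big(\frac{|\theta|}2+\varepsilon\Big)Y^{3/2}+O(\sqrt Y).\tag{17}
$$
Using (17) for $|\theta|<\tau$ and the previous bound otherwise, we have on all of $D$
$$
\log\|y(Y)\|\ge\Big(\frac{|\theta|}{10}-\tau\Big)Y^{3/2}-O(\sqrt Y).\tag{18}
$$

*Conclusion of the proof.* Let $J=i\sigma_2$. The matrix $\mathcal K=\mathcal D\hat W\mathcal D^{-1}J$ is symmetric, and $\|\mathcal K\|=O(\nu^{4/3})$ for $|x|\le X$. The propagator $\mathcal U$ of (13) has determinant 1, so $\mathcal K(x)=\mathcal U\mathcal K(0)\,\mathcal U^T$.

Let $\tilde y$ solve (13) with $\tilde y(0)=(-1,1)^T$, so that $\det(y,\tilde y)=1$. Expanding $\mathcal K$ in this basis gives
$$
\mathcal K=y\,\xi^T+\xi\,y^T+\Gamma\,\tilde y\,\tilde y^T .\tag{19}
$$
Here $\xi$ is a solution of (13), the scalar $\Gamma=(Jy)^T\mathcal K\,(Jy)$ is independent of $x$, and both are holomorphic in $\Lambda$.

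Evaluating $\Gamma$ at $x=-X$ and using (15) gives $|\Gamma|=O(\nu^{4/3})\,e^{-8Y^{3/2}/3}$. By (17), $\|\tilde y(Y)\|^2\le e^{Y^{3/2}}$ for large $\nu$. The last term of (19) is thus at most $e^{-Y^{3/2}}$ at both $x=0$ and $x=Y$.

In the Hilbert–Schmidt norm, $\|y\xi^T+\xi y^T\|\ge\|y\|\|\xi\|$. Therefore $\|y(Y)\|\|\xi(Y)\|=O(\nu^{4/3})$, and (18) gives
$$
\log\|\xi(Y)\|\le-\Big(\frac{|\theta|}{10}-\tau\Big)Y^{3/2}+O(\sqrt Y)\qquad\text{on }D .\tag{20}
$$

The left side of (20) is subharmonic in $\Lambda$. Take a point $\Lambda_1=e^{i\theta_1}$ with $|\theta_1|\le\tau$, and average over the circle of radius $\frac14$ around it. Since $|\theta|\ge\frac23|\operatorname{Im}\Lambda|$ on $D$, the mean of $|\theta|$ is at least $1/(3\pi)>1/10$. This bounds $\xi(Y)$ at $\Lambda_1$. Returning to $x=0$ by (17), we obtain at $\Lambda_1$
$$
\log\|\xi(0)\|\le-\Big(\frac1{100}-2\tau\Big)Y^{3/2}+O(\sqrt Y)=-\frac{Y^{3/2}}{200}+O(\sqrt Y).
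$$
By (19), $\mathcal K(0)$ is exponentially small in $\nu$ on the arc $|\theta_1|\le\tau$. Undoing $\mathcal D$ costs only a power of $\nu$. This proves (12) and the lemma.

### 3.2 Counting the open shells

We use two standard facts from several complex variables [15, 16].

- Entire functions on $\mathbb C^2$, not all zero, have an entire greatest common divisor. After division by it, their common zeros are discrete.
- The mean of a plurisubharmonic function over the torus $|\lambda|=r_1$, $|\zeta|=r_2$ is nondecreasing in each radius and convex in $(\log r_1,\log r_2)$.

Let $a$ be nonconstant. Being absolutely continuous, it has a nonzero derivative at some $s_0$. Choose the axes so that $a'(s_0)=\kappa e_1$ with $\kappa>0$. Take $b_*=-a(s_0)+\beta e_3$, with $\beta$ chosen so that $\rho(b_*)$ is a large half-integer multiple of $\pi$. Then $u(b_*)\neq0$ by (4).

On the plane $b=b_*+(x_1,x_2,0)$, use the coordinates $\lambda=x_1-ix_2$ and $\zeta=x_1+ix_2$, and let them be independent complex numbers. Then
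$$
h\cdot\sigma=\begin{pmatrix}d&\lambda+\bar q\\ \zeta+q&-d\end{pmatrix},\tag{21}
$$
where $q(s)=(a_1+ia_2)(s)-(a_1+ia_2)(s_0)$ and $d(s)=\beta+a_3(s)-a_3(s_0)$.

Let $f(\lambda,\zeta)$ be the greatest common divisor of the components of $u$, normalized by $f(0,0)=1$. Define
$$
W(s)=U(s,0)\,\frac{u\cdot\sigma}{f}\,U(s,0)^{-1},\qquad \Phi(\lambda,\zeta)=\log\max_{|s-s_0|\le1/2}\|W(s)\| .
$$
The matrix $W$ is entire, $\Phi$ is plurisubharmonic, and $\Phi(0,0)$ is finite. At $\zeta=0$ the lemma applies to $W$.

Put $\lambda=wz$ and $\zeta=w/z$. We write $\langle\cdot\rangle_{r,Z}$ for the mean over $|w|=r$, $|z|=Z$. It equals the mean over the torus $|\lambda|=rZ$, $|\zeta|=r/Z$.

*An upper bound.* Let $Z=\max(|z|,|z|^{-1})$. Conjugation by $\mathrm{diag}(z,1)$ turns (21) into $w\sigma_1+O(Z)$. The matrix $ifW(s)$ is the traceless part of $U(s+1,s)$. Gronwall's inequality therefore gives $\Phi+\log|f|\le|\operatorname{Im}w|+C_1Z$, with $C_1$ depending only on $d$ and $q$. For every $Z\ge1$, averaging yields
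$$
\langle\Phi+\log|f|\rangle_{r,Z^{\pm1}}\le\frac{2r}\pi+C_1Z .\tag{22}
$$

*The zeros of $f$.* For $|z|=1$, the real values of $w$ describe a real line through $b_*$. Each large closed shell crosses both halves of this line, at $|w|\le k\pi+O(1)$. At these points $u=0$. The common zeros of $u/f$ are discrete, so the crossings are zeros of $f$ for all but countably many $z$. Define
$$
\mathcal N(r)=\sum_{k\ \mathrm{open}}\log^+\frac r{k\pi}.
$$
By Stirling's formula, the same sum over all $k\ge1$ is $r/\pi+O(\log r)$. Replacing $k\pi$ by $k\pi+O(1)$, or omitting finitely many $k$, changes these sums by $O(\log r)$. Jensen's formula in $w$ thus gives
$$
\langle\log|f|\rangle_{r,1}\ge\frac{2r}\pi-2\mathcal N(r)-O(\log r).\tag{23}
$$

*Passage to the null line.* Convexity gives
$$
\langle\log|f|\rangle_{r,Z}+\langle\log|f|\rangle_{r,1/Z}\ge2\langle\log|f|\rangle_{r,1}.
$$
Add the two inequalities (22) and use (23). The terms $2r/\pi$ cancel, and we are left with
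$$
\langle\Phi\rangle_{r,Z}+\langle\Phi\rangle_{r,1/Z}\le4\mathcal N(r)+2C_1Z+O(\log r).
$$
By monotonicity, the second mean is at least $\Phi(0,0)$. The first is at least the mean of $\Phi(\lambda,0)$ over $|\lambda|=rZ$. The lemma then gives, for large $r$ and all $Z\ge1$,
$$
c_0\sqrt{rZ}\le4\mathcal N(r)+2C_1Z+O(\log r).\tag{24}
$$

Choose $Z=r/L$, with the constant $L$ so large that $2C_1/\sqrt L\le c_0/2$. Then $\mathcal N(r)\ge c_1r$ for all large $r$, with some $0<c_1<1/\pi$.

Finally, let $\mathsf n(r)\le r/\pi$ be the number of open shells with $k\pi\le r$. For $0<j<1$,
$$
c_1r\le\mathcal N(r)=\int_0^r\frac{\mathsf n(r')}{r'}\,dr'\le\frac{jr}\pi+\mathsf n(r)\log\frac1j .
$$
Taking $j=\pi c_1/2$ shows that $\mathsf n(r)$ is at least a positive constant times $r$. Together with section 2.1, this proves the theorem.

## 4 Conclusion

The single displaced monopole of [5, 6] characterizes the uniform rotation. Every other absolutely continuous drive opens a positive fraction of the resonance shells, and each open shell carries the net charge $\pm2e_M$. There is then no value of $\eta$ beyond which the exact cyclic states depend continuously on the field. In the model (8), the change between a monopole and a dipole repeats indefinitely. At small $\eta$, a generic loop of rotations has a monopole at the level crossing point itself.

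The limiting values of the phase of a single loop, computed in [5], are not affected by these results. What does not survive a deformation of the drive is the topology of the family of cyclic states.

Our analysis is restricted to two levels, and the monopoles of the theorem may be curves as well as points. We have not determined the exact density of the open shells. It remains open whether all large shells are open whenever 1 is the minimal period of $a$.
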